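# Entrywise-transformed spiked matrices: an exact linearization criterion and Gaussian equivalence below the Tracy–Widom scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman gave sufficient conditions for $n^{-1/2}f(\sqrt nX+Z)$ to be within $o(1)$ of a linear spiked matrix in operator norm. We find the necessary and sufficient condition, for every Borel function $f$, every noise law, and every order of the nonlinearity. For flat signals and regular moments, we also show that the leading eigenvalues agree in law with those of an explicit Gaussian model at resolution $n^{-3/4+\varepsilon}$. This covers discontinuous $f$, rectangular matrices, any bounded rank, and the critical window of the phase transition.

## 1. The model and previous results

Let $f:\mathbb R\to\mathbb R$ be Borel and let $\zeta$ have an arbitrary law $\mu$. Functions written as $f(T)$, $g_*(T)$ or $h(T)$ act entrywise. For a deterministic matrix $T=(t_{ij})$, depending on $n$, put
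$$Y=n^{-1/2}f(T+Z).$$
In the *rectangular case*, $Z$ is $n\times p$ with i.i.d. entries of law $\mu$, and $\gamma=p/n$ converges in $(0,\infty)$. In the *symmetric case*, $p=n$, both $T$ and $Z$ are symmetric, and the entries of $Z$ on and above the diagonal are i.i.d. The standard scaling is $T=\sqrt nX$.

**Operator-norm results.** Feldman [F, Theorem 2.1] proved
$$\|Y-\theta X-n^{-1/2}f(Z)\|\to0\quad\text{almost surely}$$
for an explicit constant $\theta$. Here $X$ has fixed rank and singular values, and its singular vectors are incoherent. He assumes that $\mu$ has all moments, that $f$ is polynomially bounded and $\mu$-a.e. continuous, and two conditions on the orthogonal-polynomial expansion of $f$. His Theorem 2.4 treats higher-order nonlinearities, for rank one and under a further condition (iv′).

Perry, Wein, Bandeira and Moitra [PWBM] had treated the score function. Guionnet, Ko, Krzakala, Mergny and Zdeborová [GKKMZ] treat every integer order, for i.i.d. signal coordinates, stretched-exponential noise, and regularity conditions on $f$ and $\mu$. Moniri and Hassani [MH] treat stronger signals under bounds on all derivatives of $f$. All of these give sufficient conditions only.

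**Fluctuations.** The best result known to me is by Lee and Lee [LL]. They prove Tracy–Widom fluctuations below the threshold and Gaussian fluctuations above it. They assume the symmetric case, $f\in C^3$, and a non-critical rank-one spike $x$. The spike must be flat and balanced, meaning $\sum x_i=O(n^\varepsilon)$ and $\sum x_i^3=O(n^{-1+\varepsilon})$. They sketch a second-order extension, and leave rectangular matrices and higher rank open.

Chan and Lee [CL] handle rough $f$ through the moments of $f(\zeta+t)$, as we do. They study linear spectral statistics and do not treat edge or critical fluctuations. For linear spiked models, see [KY] for outliers and [BV, BGS, BWZ] for the critical window.

## 2. New results

### The exact criterion

Fix $\alpha>0$. Call a sequence of matrices $T$ *$\alpha$-admissible* if
$$\max|t_{ij}|\to0,\qquad \sum|t_{ij}|^{2\alpha}=O(n).$$
There is no rank condition. Put $D_t=f(\zeta+t)-f(\zeta)$.

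**Theorem 1.** Let $h$ be continuous at $0$ with $h(0)=0$. The following are equivalent.

(a) For every $\alpha$-admissible sequence,
$$n^{-1/2}\|f(T+Z)-h(T)-f(Z)\|\to0\quad\text{in probability}.\tag{1}$$

(b) Statement (1) holds for every $\alpha$-admissible sequence of rank one (rank two in the symmetric case) with $\sum|t_{ij}|^{2\alpha}=n$.

(c) As $t\to0$ and $u\to\infty$, at arbitrary relative rates:

- (V) $\ \mathbb ED_t^2\to0$;
- (M) $\ \mathbb ED_t=h(t)+o(|t|^\alpha)$;
- (T) $\ \mathbb P(|D_t|>u)=o(u^{-4}+|t|^{2\alpha}u^{-2})$.

If (c) holds and $\limsup_{t\to0}\mathbb E|D_t|^q<\infty$ for some $q>6$, then (1) holds almost surely.

Take $\alpha=1$ and $h(t)=\theta t$ in the rectangular case. The signals in (b) are then exactly Feldman's rank-one signals with singular value $1$. So (c) is necessary and sufficient for his conclusion to hold in probability. Section 3.3 deduces both of his theorems and removes condition (iv′).

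### Equivalence at the scale of fluctuations

Let $g(t)=\mathbb Ef(\zeta+t)$ and $v(t)=\operatorname{Var}f(\zeta+t)$. Assume that for some integer $\ell\ge1$ and some $t_0>0$:

- (H1) $\sup_{|t|\le t_0}\mathbb E|f(\zeta+t)|^q<\infty$ for every $q$.
- (H2) $g$ is $C^{3\ell}$ near $0$, $g(t)=O(|t|^\ell)$, and $v(t)=1+O(|t|^\ell)$.
- (H3) $T$ is $\ell$-admissible, has bounded rank, and $\max|t_{ij}|\le n^{-1/(2\ell)+o(1)}$.

After centering and scaling $f$, conditions (H1) and (H2) hold with $\ell=1$ in the setting of [LL]. They also hold for every nondegenerate polynomially bounded Borel $f$ under Gaussian noise, and for Feldman's logistic Bernoulli model. For $|z|$ under Gaussian noise they hold with $\ell=2$. For $\ell\ge2$ the condition on $v$ is a real restriction.

Write $A^\sharp=A$ in the symmetric case and $A^\sharp=\left(\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right)$ in the rectangular case. In the latter case, the top eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ of $A^\sharp$ are the singular values of $A$. Let $g_*$ be the Taylor polynomial of $g$ at $0$ of degree $3\ell-1$. Define
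$$\sigma^2=\frac1{np}\sum v(t_{ij}),\qquad H=\frac{Y^\sharp}{\sigma},\qquad P=\frac{g_*(T)^\sharp}{\sigma\sqrt n},\qquad \kappa=\Big(\frac{v(t_{ij})}{\sigma^2}-1\Big)^\sharp .$$
Let $R=\operatorname{diag}(r_i)$ with $r_i=n^{-1}\sum_j\kappa_{ij}$, and let $K_{ij}=\mathbb E(H_{ij}-\mathbb EH_{ij})^3$.

Put $\phi(d)=d/\max(d^2,\sqrt\gamma)$, and define $\phi(P)$ by spectral calculus. With $\operatorname{Sym}A=(A+A^\top)/2$, set
$$Q_2=\operatorname{Sym}\big(R\phi(P)\big),\qquad Q_3=\operatorname{Sym}\big(K\phi(P)^2\big),\qquad \widehat P=P+Q_2+Q_3 .$$
The matrix $\widehat P$ is deterministic and has bounded rank.

Let $\widehat H=W^G+\widehat P$. In the symmetric case, $W^G$ is a GOE matrix with off-diagonal variance $1/n$. In the rectangular case, $W^G=\mathcal G^\sharp$, where $\mathcal G$ has i.i.d. $N(0,1/n)$ entries.

**Theorem 2.** Assume (H1)–(H3). Fix $k$ and $\varepsilon>0$, and let $\Delta=n^{-3/4+\varepsilon}$. Write $\mathcal F_A(x)=\mathbb P(\lambda_j(A)\le x_j\text{ for all }j\le k)$. Then, uniformly in $x\in\mathbb R^k$,
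$$\mathcal F_{\widehat H}(x-\Delta\mathbf 1)-o(1)\le\mathcal F_H(x)\le\mathcal F_{\widehat H}(x+\Delta\mathbf 1)+o(1).$$

The spikes may depend on $n$, coincide, or lie at the threshold.

The coupling in (1) cannot give this precision. For $f=\mathbf 1_{(0,\infty)}$, Gaussian noise and $t_{ij}=n^{-1/2}$, a row of $f(T+Z)-f(Z)$ has order $\sqrt n$ entries equal to one. So the left side of (1) is at least of order $n^{-1/4}$.

**Corollary 3.** Assume (H1)–(H3) with $\ell=1$ and $T=\sqrt nX$ of rank $r$.

(a) *Subcritical and critical spikes.* Let $d_1,\dots,d_r$ be $g'(0)$ times the nonzero eigenvalues of $X$ (singular values in the rectangular case). Put $m_{n,p}=(n^{-1/2}+p^{-1/2})^{-2/3}$. Suppose that, in the symmetric and rectangular cases respectively,
$$n^{1/3}(1-d_i)\to c_i,\qquad m_{n,p}(1-d_i^2/\sqrt\gamma)\to c_i,$$
where $c_i\in(-\infty,\infty]$. Then, respectively,
$$n^{2/3}(\lambda_j(H)-2),\qquad m_{n,p}^2\gamma^{-1/2}\big(\lambda_j(H)^2-(1+\sqrt\gamma)^2\big)$$
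converge jointly for $j\le k$ to the real Bloemendal–Virág law with parameters $c_1,\dots,c_r$. If every $c_i=\infty$, the limit for $j=1$ is the GOE Tracy–Widom law.

(b) *A supercritical spike.* In the symmetric case, let $X=\lambda xx^\top$ with $\|x\|=1$ and fixed $d=g'(0)\lambda>1$. Assume $v$ is $C^2$ near $0$, and that the third central moment $k_3(t)$ of $f(\zeta+t)$ is continuous at $0$. Put $s_1=n^{-1/2}\sum x_i$ and $s_3=n^{1/2}\sum x_i^3$. Then
$$\sqrt n\,(\lambda_1(Y)-d-d^{-1})-(1-d^{-2})B_n-\frac{\lambda v'(0)s_1^2}{d}\ \Rightarrow\ N\big(0,2(1-d^{-2})\big),$$
where
$$B_n=\tfrac12g''(0)\lambda^2s_3^2+\frac{\lambda v'(0)(s_1s_3-s_1^2)}{d}+\frac{k_3(0)s_1^2}{d^2}.$$

The limit laws of [LL] are the special case of a symmetric, non-critical, balanced rank-one spike with $f\in C^3$. Without balance, their centering can fail even below the threshold. The edge is at $2\sigma\approx2+\lambda v'(0)s_1^2n^{-1/2}$, and this shift can exceed the fluctuation scale $n^{-2/3}$.

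## 3. Proof of Theorem 1

We use two published bounds. Let $A$ be an $n\times p$ matrix with independent centered entries of variance at most $\delta$. Latała [La] gives
$$\mathbb E\|A\|\le C\Big(\sqrt{n\delta}+\big(\textstyle\sum\mathbb EA_{ij}^4\big)^{1/4}\Big).\tag{2}$$
If also $|A_{ij}|\le L$, Bandeira and van Handel [BvH, Corollary 3.12 and Remark 3.13] give
$$\mathbb P(\|A\|>C\sqrt{n\delta}+u)\le Cn\,e^{-cu^2/L^2}.\tag{3}$$
Clearly (a) implies (b).

### 3.1 (c) implies (a)

In the symmetric case, treat the upper and strictly lower triangles separately. We may therefore assume that $D=f(T+Z)-f(Z)$ has independent entries.

Put $\tau_{ij}=|t_{ij}|^\alpha$, so that $\sum\tau_{ij}^2=O(n)$. By (M), $\|\mathbb ED-h(T)\|_F=o(\sqrt n)$. It remains to bound $D-\mathbb ED$.

Let $L=n^{2/5}$. By (V) and (T), there is $\delta=\delta_n\to0$ such that
$$\mathbb ED_{ij}^2\le\delta,\qquad \mathbb P(|D_{ij}|>u)\le\delta(u^{-4}+\tau_{ij}^2u^{-2})\quad(u\ge L).\tag{4}$$
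A union bound gives $\max|D_{ij}|=o_{\mathbb P}(\sqrt n)$.

Let $L_{ij}=\min\{\max(L,1/\tau_{ij}),\sqrt n\}$. Split $D=D^{(1)}+\dots+D^{(4)}$ according to whether $|D_{ij}|$ lies in
$$[0,L],\qquad(L,L_{ij}],\qquad(L_{ij},\sqrt n],\qquad(\sqrt n,\infty).$$

*First part.* By (3), $\|D^{(1)}-\mathbb ED^{(1)}\|=o_{\mathbb P}(\sqrt n)$.

*Second part.* An entry can be nonzero only if $\tau_{ij}<1/L$, and then it is nonzero with probability at most $2L^{-4}$. The probability that two nonzero entries share a row or column is $O(n^3L^{-8})=o(1)$. Otherwise $\|D^{(2)}\|\le\max|D_{ij}|=o_{\mathbb P}(\sqrt n)$.

*Third part.* An entry can be nonzero only if $L_{ij}\ge1/\tau_{ij}$. For $u\ge L_{ij}$, the tail in (4) is then at most $2\delta\tau_{ij}^2u^{-2}$. Integrating gives $\mathbb E(D^{(3)}_{ij})^4\le6\delta n\tau_{ij}^2$. By (2), $\mathbb E\|D^{(3)}-\mathbb ED^{(3)}\|=O(\delta^{1/4}\sqrt n)$.

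*Fourth part and remaining means.* We have $D^{(4)}=0$ with probability $1-o(1)$. By (4),
$$\mathbb E|D_{ij}|\mathbf 1_{|D_{ij}|>L}\le C(L^{-3}+\tau_{ij}^2/L),$$
so $\|\mathbb E(D^{(2)}+D^{(4)})\|_F=o(\sqrt n)$. This proves (1).

For the almost sure statement, truncate instead at $L=n^\beta$ with $3/q<\beta<1/2$. The probabilities $\mathbb P(\max|D_{ij}|>L)=O(n^{2-\beta q})$ are summable. Truncation changes the mean by $O(nL^{1-q})=o(1)$ in Frobenius norm. Now apply (3) and the Borel–Cantelli lemma.

### 3.2 (b) implies (c)

Let $\xi_t=D_t-h(t)$ and $m=\lfloor\min(n,p)/4\rfloor$. Along any subsequence of $n$, suppose that
$$t\to0,\qquad 1\le k\le l\le m,\qquad l\to\infty,\qquad kl|t|^{2\alpha}\le n/2.$$
We claim that a $k\times l$ matrix $\Xi$ of independent copies of $\xi_t$ satisfies
$$\|\Xi\|=o_{\mathbb P}(\sqrt n).\tag{5}$$

To see this, form a $(k+m)\times l$ block whose first $k$ rows have all entries $t$ and whose other rows have all entries $s$. Pad it with zeros to get $T$. In the symmetric case, place it above the diagonal and reflect it. Choose $s\ge0$ so that $\sum|t_{ij}|^{2\alpha}=n$. Then $s^{2\alpha}\le n/(ml)\to0$. For $n$ outside the subsequence, use $t=0$ and $k=l=m$. Now (b) applies, and $\Xi$ is a submatrix of the matrix in (1). This proves (5).

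*(V).* Suppose $\mathbb E\xi_t^2>2\delta>0$, possibly infinite, along a sequence $t\to0$. Take $k=1$ and $l=m$. By the law of large numbers, for each such $t$ we can choose $n$ so large that $\mathbb P(\|\Xi\|^2\ge\delta m)\ge1/2$. This contradicts (5). Since $h(t)\to0$, (V) follows.

*(M).* Given nonzero $t\to0$, choose $n$ so large that $k=l=\lfloor\sqrt n/(2|t|^\alpha)\rfloor\le m$. The variable $k^{-1}\sum\Xi_{ij}$ has absolute value at most $\|\Xi\|$, mean $k\,\mathbb E\xi_t$, and bounded variance. So (5) gives $k\,\mathbb E\xi_t=o(\sqrt n)$, which is (M).

*(T).* Given nonzero $t\to0$ and $u\to\infty$, pass to a subsequence along which $n=\lceil u^2\rceil$ is strictly increasing. Take $k=l=\min\{m,\lfloor\sqrt n/(2|t|^\alpha)\rfloor\}$. By (5), $\mathbb P(\max|\Xi_{ij}|>u/2)\to0$. Independence forces $k^2\,\mathbb P(|\xi_t|>u/2)\to0$. Since $k^{-2}\asymp u^{-4}+|t|^{2\alpha}u^{-2}$, (T) follows. ∎

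### 3.3 Consequences

**Feldman's Theorem 2.1.** His assumptions (ii) and (iii) bound all moments of $D_t$ for $|t|\le1$, which gives (T). They give (V) by dominated convergence. In his notation, $\mathbb Ef_K(\zeta+t)=t\sum_{k\le K}a_kb_k+O(t^2)$. So his assumption (iv) gives (M) with $h(t)=t\sum_ka_kb_k$.

**Feldman's Theorem 2.4.** Under his (ii′) and (iii′), the density $\omega$ and its first $\ell_*$ derivatives are integrable against polynomials. Hence $g$ is $C^{\ell_*}$, and $g^{(j)}(0)=(-1)^j\int f\omega^{(j)}=\|f\|_\mu\tau_j(f,\mu)$. So (c) holds with $\alpha=\ell_*$ and $h(t)=g^{(\ell_*)}(0)t^{\ell_*}/\ell_*!$. Neither rank one nor (iv′) is needed.

**Further examples.**

- If $f$ is bounded and $\mu$ has an absolutely continuous density with $\omega'\in L^1$, then (c) holds with $\alpha=1$ and $h(t)=-t\int f\omega'$. This allows nowhere continuous $f$ and Cauchy noise.
- If $f=\mathbf 1_{(0,\infty)}$ and $\omega(z)\sim c|z|^{\alpha-1}$ at $0$, then (c) holds with $h(t)=(c/\alpha)\operatorname{sgn}(t)|t|^\alpha$. So every real order $\alpha>0$ occurs.

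## 4. Resolvent estimates

Theorem 2 is proved by Green function comparison, a method used in [EYY] and, for this model, in [LL]. We move the deformation during the comparison so that the variance and third-moment terms cancel at all relevant energies at once. A third-moment shift for outliers of linear models appears in [KY].

We write $X\prec\Phi$, or $X=O_\prec(\Phi)$, if $\mathbb P(|X|>n^c\Phi)\le n^{-C}$ for all fixed $c,C>0$ and large $n$. All such bounds are uniform in their parameters. For a matrix, $A=O_\prec(\Phi)$ means $u^\top Au'\prec\Phi$ for deterministic unit vectors $u,u'$.

### 4.1 Setup

Let $N$ be the size of $H$, and let $I_1=\{1,\dots,n\}$. Let $I_2=I_1$ in the symmetric case and $I_2=\{n+1,\dots,n+p\}$ otherwise. Put $J=(\mathbf 1_n\mathbf 1_p^\top)^\sharp$ and $W=H-\mathbb EH$.

Taylor's theorem gives $\|\mathbb EH-P\|_F\prec n^{-1}$. By Weyl's inequality, we may replace $H$ by $W+P$. The hypotheses imply that $P$ has bounded rank and norm, and that
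$$\|Pe_i\|\prec n^{-1/2},\qquad\kappa_{ij}\prec n^{-1/2},\qquad\sum_{i\in I_1,\,j\in I_2}\kappa_{ij}=0,\qquad\|K\|_F=O(n^{-1/2}).\tag{6}$$

For $s\in[0,1]$ and $W^G$ independent of $W$, put
$$W_s=\sqrt s\,W+\sqrt{1-s}\,W^G,\qquad P_s=P+(1-s)Q_2+(1-s^{3/2})Q_3,\qquad H_s=W_s+P_s.$$
Then $H_0=\widehat H$ and $H_1=H$. The matrix $P_s-P$ has bounded rank and norm $O_\prec(n^{-1/2})$. The entries of $W_s$ have variances
$$S_{ij}=n^{-1}\big(J_{ij}+s\kappa_{ij}+O(\delta_{ij})\big),$$
where the last term is absent in the rectangular case. Write $G^0=(W_s-z)^{-1}$ and $G=(H_s-z)^{-1}$, with $z=E+iy$.

By truncation and (3), there is a constant $C_0$ such that $\|H\|,\|\widehat H\|\le C_0-1$ with probability $1-o(1)$. We take $C_0$ large. Let $E_+=1+\sqrt\gamma$. We work in the region $E_+-c_0\le E\le C_0$, $0<y\le C_0$, with $c_0$ small.

Let $a,b$ be the semicircle or symmetrized Marchenko–Pastur Stieltjes transforms, which solve
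$$-1/a=z+\gamma b,\qquad-1/b=z+a.$$
Let $M=\operatorname{diag}(m_i)$, with $m_i=a$ on $I_1$ and $m_i=b$ on $I_2$. Put $w=ab$ and $\rho=\operatorname{Im}b$. Then
$$PM=wM^{-1}P,\qquad n^{-1}\sum_jJ_{ij}m_j=-z-1/m_i.\tag{7}$$

We have $1+za=\gamma(1+zb)$, and $b$ is a root of
$$q(x)=\gamma x^2+\big(z+(\gamma-1)/z\big)x+1=\gamma(x-b)(x-b').$$
The discriminant is $z^{-2}(z^2-E_+^2)(z^2-(1-\sqrt\gamma)^2)$. The quadratic formula and the imaginary parts of the equations for $a,b$ give
$$|a|\asymp|b|\asymp1,\qquad |w|\le\gamma^{-1/2},\qquad y\lesssim\rho\asymp\operatorname{Im}a\lesssim\sqrt{(E_+-E)_++y}\lesssim|b-b'|.\tag{8}$$
As for any Stieltjes transform, $y\rho$ increases in $y$ and $\rho/y$ decreases.

**Descent in $y$.** For any resolvent, real unit vectors $u,u'$, and $y\le y_1$,
$$|u^\top(G(E+iy)-G(E+iy_1))u'|\le\frac{y_1}{y}\max_{x\in\{u,u'\}}\operatorname{Im}x^\top G(E+iy_1)x.\tag{9}$$
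To prove this, integrate $\partial_zG=G^2$ and use $\|G(E+it)x\|^2\le y_1t^{-2}\operatorname{Im}x^\top G(E+iy_1)x$. The same inequality holds for $M$.

**The stochastic input.** Let $\mathcal S(A)=\mathbb E[W_sAW_s]$ for deterministic $A$, and let $\mathcal R(A)=I+zA+\mathcal S(A)A$. The equation $\mathcal R(M_S)=0$ has a unique solution with nonnegative imaginary part. It is diagonal and continuous in $z$.

He, Knowles and Rosenthal [HKR, Theorem 1.5] prove the following for symmetric matrices with independent centered entries whose $j$-th absolute moments are $O(N^{-j/2})$ for every $j$. Fix $\tau>0$, and let $|E|\le\tau^{-1}$ and $N^{-1+\tau}\le y\le\tau^{-1}$. Suppose $\|M_S\|=O(1)$ and $G^0-M_S=O_\prec(\Gamma)$, with deterministic $\Gamma\in[N^{-1},N^{\tau/10}]$. Then, for deterministic $B$ of bounded norm,
$$\mathcal R(G^0)=O_\prec(\Psi),\quad N^{-1}\operatorname{Tr}B\mathcal R(G^0)\prec\Psi^2,\quad\text{where }\Psi=(1+\Gamma)^3\sqrt{\frac{\|\operatorname{Im}M_S\|+\Gamma+y}{Ny}}.\tag{10}$$

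### 4.2 The centered matrix

**Lemma 4.** Fix a small $\delta>0$. Wherever $ny\rho\ge n^\delta$, we have $G^0-M=O_\prec(n^{-\delta/4}\rho)$.

*Proof.* For each $E$, the allowed values of $y$ form an interval ending at $C_0$. On it, (8) gives $n^{-1/2}\lesssim n^{-\delta/2}\rho$ and $y\gtrsim n^{-1+\delta}$.

Let $\nu_i$ be the diagonal entries of either $M_S$ or $G^0$. Let $\bar\nu_1,\bar\nu_2$ be their averages over $I_1,I_2$, and let $\Theta=\max|\nu_i-m_i|$. In the rectangular case, $\sum(1+z\nu_i)$ has the same value on both blocks, by $\mathcal R(M_S)=0$ or by $I+zG^0=W_sG^0$. So in both the rectangular and symmetric cases, $\bar\nu_1-a=\gamma(\bar\nu_2-b)$. Using the zero sum in (6), we obtain
$$\frac1p\sum_{i\in I_2}\Big(1+z\nu_i+\nu_i\sum_jS_{ij}\nu_j\Big)=q(\bar\nu_2)+O_\prec\big(n^{-1/2}\Theta(1+\Theta)+n^{-1}\big).\tag{11}$$

*Step 1: $\|M_S-M\|\prec n^{-1/2}$.* Take $\nu$ from $M_S$. While $\Theta=O(1)$, subtracting the equations for $\nu_i$ and $m_i$ gives
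$$\nu_i-m_i=\nu_im_i\,n^{-1}\sum_jJ_{ij}(\nu_j-m_j)+O_\prec(n^{-1/2}).\tag{12}$$
At $y=C_0$ we have $|\nu_i|,|m_i|\le1/C_0$, so (12) gives the claim there.

Suppose $\Theta\le n^{-\delta/4}\rho$ at an allowed point. The left side of (11) is zero, and $|\bar\nu_2-b'|\gtrsim\rho$ by (8). Hence $\bar\nu_2-b\prec n^{-1/2}$, and (12) gives $\Theta\prec n^{-1/2}$. This strictly improves the supposed bound, so continuity in $y$ proves the claim. In particular, $\|\operatorname{Im}M_S\|\lesssim\rho$.

*Step 2: bootstrap.* Now take $\nu$ from $G^0$. Put
$$\beta=\delta/100,\qquad\Gamma=n^{2\beta}\rho,\qquad\xi=n^{7\beta-\delta/2}\rho.$$
Suppose the lemma holds at height $y_1$. By (9) and the monotonicity of $\rho/y$, we have $G^0-M=O_\prec(\Gamma)$ at all allowed $y\in[n^{-\beta}y_1,y_1]$. So (10) applies with $\tau=\delta/2$ and $\Psi\lesssim\xi$. Ward's identity gives, for deterministic real unit $u$,
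$$\|G^0u\|^2=y^{-1}\operatorname{Im}u^\top G^0u\prec\Gamma/y.\tag{13}$$

The matrix $\mathcal S(G^0)$ has diagonal entries $\sum_jS_{ij}\nu_j$ and off-diagonal entries $S_{ij}G^0_{ij}$. Apply the trace bound in (10) with $B$ the projection onto $I_2$. By (13), the off-diagonal entries contribute $O_\prec(\Gamma/(ny))=O_\prec(\xi^2)$. So (11) gives $q(\bar\nu_2)\prec\xi\rho$.

By a polynomially fine net, this bound holds simultaneously at all these heights. It is much smaller than $\rho^2\lesssim|b-b'|^2$. Since $\bar\nu_2$ is near $b$ at height $y_1$, continuity keeps it within $|b-b'|/2$ of $b$. Therefore $\bar\nu_2-b\prec\xi$ and $\bar\nu_1-a\prec\xi$.

Next, with $\odot$ the entrywise product,
$$\mathcal S(G^0)=\operatorname{diag}\Big(n^{-1}\sum_jJ_{ij}\nu_j\Big)+n^{-1}J\odot G^0+B',\qquad\|B'\|\prec n^{-1/2}(1+\Gamma).$$
The first term equals $-z-M^{-1}$ up to a scalar $O_\prec(\xi)$ on each block. The matrix $J\odot G^0$ is either $G^0$ or the sum of its two off-diagonal blocks. So by (13) and Cauchy–Schwarz, the last two terms multiplied by $G^0$ are $O_\prec(\xi)$.

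The first bound in (10) now gives
$$I-M^{-1}G^0=O_\prec(\xi(1+\Gamma))=O_\prec(n^{-\delta/4}\rho).$$
This proves the lemma at these heights.

The same argument starts the induction at $y=C_0$. There the a priori bound is trivial, and the root $b$ is selected because $|\bar\nu_2|\le1/C_0$ while $|b'|\ge C_0/\gamma$. Only $O(1/\beta)$ steps are needed. ∎

### 4.3 The deformed matrix

It suffices to prove Theorem 2 for $\varepsilon<1/12$. Set
$$\eta=n^{-3/4+\varepsilon/2},\qquad\Lambda=(n\eta)^{-1}=n^{-1/4-\varepsilon/2}.$$
Then
$$n^{1/2}\Lambda^2=n^{-1/2}\Lambda/\eta=n^{-\varepsilon},\qquad n^{-1/2}\le\Lambda\le n^{-\varepsilon}.$$
From now on, $E\in[E_+-\Lambda^2,C_0]$ and $y\in\{\eta,2\eta\}$. By (8), the imaginary parts of $a$, $b$ and $w$ are $O(\Lambda)$.

**Lemma 5.**

(i) If each of $u,u'$ is a coordinate vector or a deterministic real unit vector in $\ker P$, then $u^\top(G-M)u'\prec\Lambda$.

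(ii) If $B$ is deterministic and has bounded rank, then $\operatorname{Tr}B(I-wP^2)G\prec\|B\|\Lambda/\eta$.

*Proof.* First work at the height $y_1$ where $ny_1\rho=n^\delta$. We have $y_1\ge2\eta$, because $ny\rho=O(1)$ at $y=2\eta$.

Write $P_s=UDU^\top$, where $U$ has boundedly many orthonormal columns and $D$ is real and diagonal. Let $A=U^\top G^0U$. By Lemma 4, with overwhelming probability $\|A\|\le C$ and $\operatorname{Im}A\ge c\rho I$. The resolvent identity gives $U^\top GU=(A^{-1}+D)^{-1}$, and
$$-\operatorname{Im}(A^{-1}+D)=A^{-1}(\operatorname{Im}A)(A^{-1})^*\ge c'\rho I.$$
Thus $\|U^\top GU\|\lesssim1/\rho$, whatever the spike strengths are.

For the vectors in (i), (6) and (7) give $\|P_sMu\|\prec n^{-1/2}$. Hence $\|P_sG^0u\|\prec\rho$. The identity
$$G=G^0-G^0P_sG^0+G^0P_sGP_sG^0$$
now shows that $u^\top(G-M)u'\prec\rho$ at height $y_1$.

By (9), the bound at heights $\eta$ and $2\eta$ is $y_1\rho(E+iy_1)/\eta=n^\delta\Lambda$. Since $\delta$ is arbitrarily small, (i) follows. The same descent gives $G^0-M=O_\prec(\Lambda)$.

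For (ii), use $\|G\|\le1/\eta$ and the bounded rank of $P_s$ to get
$$(I+MP)G=G^0-(G^0-M)P_sG-M(P_s-P)G=O_\prec(\Lambda/\eta).$$
Multiply on the left by $I-MP$, and note that $(MP)^2=wP^2$ by (7). ∎

The next lemma replaces the energy-dependent factor $w$ by a fixed function of $P$.

**Lemma 6.** We have
$$w\operatorname{Tr}RPG-\operatorname{Tr}Q_2G\prec n^{-\varepsilon},\qquad\operatorname{Im}\big(w\operatorname{Tr}KG-\operatorname{Tr}Q_3G\big)\prec n^{-\varepsilon}.$$

*Proof.* For real $d$,
$$|wd-\phi(d)|+|w-\phi(d)^2|\le C|1-wd^2|.$$
This is immediate if $d^2\ge\sqrt\gamma$, since then $\phi(d)=1/d$. Otherwise put $w'=\sqrt\gamma w$ and $t=d^2/\sqrt\gamma<1$. The left side is $O(|w'-1|+|w'-t|)$. Since $|w'|\le1$, we have $1-t\le|1-tw'|$ and $|1-w'|\le2|1-tw'|$, which proves the inequality.

Let $\Pi$ be the orthogonal projection onto the range of $P$. By the inequality,
$$wP-\phi(P)=B_1(I-wP^2),\qquad w\Pi-\phi(P)^2=B_2(I-wP^2),$$
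with deterministic $B_1,B_2$ of bounded rank and norm. Since $G^\top=G$, the symmetrization in $Q_2$ and $Q_3$ does not affect the traces. As $\|R\|\prec n^{-1/2}$, Lemma 5(ii) gives the first claim.

For the second, split $K=K\Pi+\Pi K\Pi^\perp+\Pi^\perp K\Pi^\perp$. Lemma 5(ii) gives $w\operatorname{Tr}K\Pi G-\operatorname{Tr}Q_3G\prec n^{-\varepsilon}$. It gives the same bound for the middle term, because $\Pi^\perp=\Pi^\perp(I-wP^2)$.

Finally, diagonalize $\Pi^\perp K\Pi^\perp=\sum_jk_ju_ju_j^\top$ with $u_j\in\ker P$. We have $\sum|k_j|\le\sqrt N\|K\|_F=O(1)$, and Lemma 5(i) gives $\operatorname{Im}(w\,u_j^\top Gu_j)\prec\Lambda$. ∎

## 5. Proof of Theorem 2

### 5.1 Comparison of smooth statistics

Take boundedly many points $z_\iota=E_\iota+iy_\iota$ as in Section 4.3. Put
$$L_\iota(A)=\sum_i\arctan\frac{\lambda_i(A)-E_\iota}{y_\iota},\qquad F=\Phi\big((L_\iota)_\iota\big),$$
where $\Phi$ is real and smooth, with derivatives of each order bounded uniformly in $n$. We prove
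$$\mathbb EF(H)-\mathbb EF(\widehat H)\prec n^{-\varepsilon}.\tag{14}$$

Let $F_\iota$ be the $\iota$-th partial derivative of $\Phi$, evaluated at $H_s$. The derivative of $L_\iota$ in a direction $B$ is $\operatorname{Im}\operatorname{Tr}BG(z_\iota)$. In a term containing $F_\iota$, the quantities $G,M,w$ are evaluated at $z_\iota$.

Let $\partial$ denote differentiation in the symmetric entry $(i,j)$. By Lemma 5(i), every product of entries of $G$ has imaginary part $O_\prec(\Lambda)$. Hence, for each fixed $l\ge1$,
$$\partial^lL_\iota,\ \partial^lF,\ \partial^lF_\iota\prec\Lambda,\qquad\partial^lF=\sum_\iota F_\iota\,\partial^lL_\iota+O_\prec(\Lambda^2).\tag{15}$$
For $i\ne j$ with $J_{ij}=1$, direct differentiation gives
$$\partial^2L_\iota=-2\operatorname{Im}(G_{ii}G_{jj}+G_{ij}^2)=-2\operatorname{Im}(m_jG_{ii}+m_iG_{jj}-w)+O_\prec(\Lambda^2),$$
$$\partial^3L_\iota=\operatorname{Im}(12G_{ii}G_{jj}G_{ij}+4G_{ij}^3)=12\operatorname{Im}(wG_{ij})+O_\prec(\Lambda^2).$$

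We use the cumulant expansion for a centered entry $\xi$ (see [HKR, Lemma 2.4]):
$$\mathbb E[\xi\psi(\xi)]=\mathbb E\xi^2\,\mathbb E\psi'(\xi)+\tfrac12\mathbb E\xi^3\,\mathbb E\psi''(\xi)+\text{remainder}.$$
The remainder is of order $n^{-2}$ times a bound on $\psi'''$. If only the first term is kept, it is of order $n^{-3/2}$ times a bound on $\psi''$.

These derivative bounds are needed for all values of that entry of size $O_\prec(n^{-1/2})$. By the resolvent identity, such a change preserves the estimate $G_{ij}-m_i\delta_{ij}\prec\Lambda$ for all $i,j$, and so preserves (15). Exceptional events are negligible because $\|G\|\le1/\eta$ always.

Differentiate $\mathbb EF(H_s)$ in $s$ and expand in the entries of $W$ and $W^G$. The diagonal entries and the remainders contribute $O_\prec(\Lambda)$ in total, so
$$\frac d{ds}\mathbb EF=\sum_\iota\mathbb E\big[F_\iota\operatorname{Im}\operatorname{Tr}\dot P_sG\big]+\sum_{i<j}\Big(\frac{\kappa_{ij}}{2n}\mathbb E\partial^2F+\frac{\sqrt s}{4}K_{ij}\mathbb E\partial^3F\Big)+O_\prec(\Lambda).$$
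The last sum has $O(n^2)$ coefficients of size $O_\prec(n^{-3/2})$. So the errors $O_\prec(\Lambda^2)$ above contribute $O_\prec(n^{-\varepsilon})$. Using $\sum\kappa_{ij}=0$ and $m_j=w/m_i$ when $J_{ij}=1$, we obtain
$$\frac d{ds}\mathbb EF=\sum_\iota\mathbb E\,F_\iota\operatorname{Im}\Big[-w\operatorname{Tr}RM^{-1}G-\operatorname{Tr}Q_2G+\tfrac32\sqrt s\,\big(w\operatorname{Tr}KG-\operatorname{Tr}Q_3G\big)\Big]+O_\prec(n^{-\varepsilon}).\tag{16}$$
Lemma 6 bounds the term containing $\sqrt s$.

For the other two terms, write $U\simeq V$ if $\mathbb E[F_\iota(U-V)]\prec n^{-\varepsilon}$. By (6), the $r_i$ sum to zero on each block. Hence
$$z\operatorname{Tr}RG=\operatorname{Tr}RW_sG+\operatorname{Tr}RP_sG.\tag{17}$$

For $i\ne j$, (15) and Lemma 5(i) give
$$\partial(F_\iota G_{ij})=-F_\iota G_{ii}G_{jj}+O_\prec(\Lambda^2),\qquad\partial^2(F_\iota G_{ij})\prec\Lambda.$$
The second bound holds because each term contains a derivative of $F_\iota$ or an off-diagonal entry of $G$. Since $r_i\prec n^{-1/2}$, the one-term cumulant expansion yields
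$$\operatorname{Tr}RW_sG\simeq-\frac1n\sum_{i,j}r_i(J_{ij}+s\kappa_{ij})G_{ii}G_{jj}.$$
Here the diagonal terms cost $O_\prec(n^{-1/2})$ and the remainders cost $O_\prec(\Lambda)$.

The $\kappa$-part of the right side is $-sw\operatorname{Tr}R^2+O_\prec(\Lambda)$. For the $J$-part, (7) gives
$$n^{-1}\sum_jJ_{ij}G_{jj}=-z-1/m_i+\epsilon_i,$$
where $\epsilon_i\prec\Lambda$ is constant on each block. Because the $r_i$ sum to zero on each block,
$$\sum_ir_i\epsilon_iG_{ii}=\sum_ir_i\epsilon_i(G_{ii}-m_i)\prec n^{1/2}\Lambda^2=n^{-\varepsilon}.$$
Also $\operatorname{Tr}R(P_s-P)G\prec(n\eta)^{-1}=\Lambda$. Substituting into (17) and multiplying by $w$ gives
$$-w\operatorname{Tr}RM^{-1}G\simeq w\operatorname{Tr}RPG-sw^2\operatorname{Tr}R^2.$$
The last term has imaginary part $O_\prec(\Lambda)$, since $\operatorname{Tr}R^2\prec1$. Lemma 6 now shows that (16) is $O_\prec(n^{-\varepsilon})$. Integrating over $s$ proves (14).

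### 5.2 From smooth statistics to eigenvalues

Let
$$\chi(x)=\tfrac12+\tfrac1\pi\big(2\arctan x-\arctan(x/2)\big),\qquad\text{so that}\quad\chi'(x)=\frac6{\pi(1+x^2)(4+x^2)}.$$
Then $\chi$ increases from $0$ to $1$, and $|\chi(x)-\mathbf 1_{x>0}|\le C|x|^{-3}$.

For $A\in\{H,\widehat H\}$, put $\mathcal N(E)=\sum_i\chi((\lambda_i(A)-E)/\eta)$. This is an affine combination of two of the statistics $L_\iota$. For the eigenvalues with $|\lambda_i-E|\ge\Delta/2$, replacing $\chi$ by the indicator costs at most
$$C\frac\eta\Delta\sum_i\frac{\eta^2}{(\lambda_i-E)^2+\eta^2}=C\frac{\eta^2}\Delta\operatorname{Im}\operatorname{Tr}G(E+i\eta)\prec\frac\eta\Delta=n^{-\varepsilon/2}.$$
So with probability $1-o(1)$,
$$\#\{i:\lambda_i>E+\Delta/2\}-\tfrac14\le\mathcal N(E)\le\#\{i:\lambda_i>E-\Delta/2\}+\tfrac14.$$

Choose a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-3/4]$ and to $0$ on $[-1/4,\infty)$. For $\mathbf E\in[E_+-\Lambda^2,C_0]^k$, let $F=\prod_{j\le k}\psi(\mathcal N(E_j)-j)$. Then
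$$\mathcal F_A(\mathbf E-\tfrac\Delta2\mathbf 1)-o(1)\le\mathbb EF(A)\le\mathcal F_A(\mathbf E+\tfrac\Delta2\mathbf 1)+o(1).$$
By (14),
$$\mathcal F_H(\mathbf E-\tfrac\Delta2\mathbf 1)\le\mathcal F_{\widehat H}(\mathbf E+\tfrac\Delta2\mathbf 1)+o(1),\tag{18}$$
and the same holds with $H$ and $\widehat H$ exchanged.

It remains to remove the restriction on $\mathbf E$. Coordinates above $C_0$ may be replaced by $C_0$, by the norm bound.

For low coordinates, recall that any fixed number of top eigenvalues of $W^G$ lie within $O_{\mathbb P}(n^{-2/3})$ of $E_+$ (see [BV]). By interlacing, $\lambda_k(\widehat H)\ge E_+-O_{\mathbb P}(n^{-2/3})$. Since $\Lambda^2\gg n^{-2/3}\gg\Delta$, (18) gives $\mathbb P(\lambda_k(H)\le E_+-\Lambda^2-\Delta/2)=o(1)$. So if some $E_j<E_+-\Lambda^2$, the left sides of (18) and of its exchanged version are both $o(1)$.

Both inequalities therefore hold uniformly on $\mathbb R^k$, which is Theorem 2. ∎

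## 6. Proof of Corollary 3

**(a)** We use Theorems 1.2 and 1.3 of [BV]. They give the stated limits, under the stated conditions on $d_i$, for two Gaussian models:

- GOE plus a deformation with eigenvalues $d_i$;
- a $p$-variate sample covariance matrix with $n$ samples and population spikes $1+d_i^2$, whose eigenvalues play the role of $\lambda_j(H)^2$.

The limit is the negative of the spectrum of the multivariate stochastic Airy operator with boundary parameters $c_i$. Adding parameters equal to $\infty$ does not change its law.

We have $\|\widehat P-g'(0)X^\sharp\|\prec n^{-1/2}\ll n^{-1/3}$. So $\widehat P$ has the same parameters $c_i$, together with boundedly many equal to $\infty$. Orthogonal invariance and Theorem 2 settle the symmetric case.

In the rectangular case, $\phi$ is odd, so $\widehat H=\widehat Y^\sharp$ for a matrix $\widehat Y$ equal to $\mathcal G$ plus a deterministic matrix of bounded rank. Rotate that matrix into a diagonal block $D$ of fixed size $r'$. Let $Y_1$ be the first $r'$ columns of $\widehat Y$, and let $\mathcal G_2$ be the rest. By independence and orthogonal invariance, the spectrum of $\widehat Y\widehat Y^\top$ has the same law as that of
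$$(Y_1^\top Y_1\oplus0)+\mathcal G_2\mathcal G_2^\top,\qquad\text{where}\quad Y_1^\top Y_1=I+D^2+O_{\mathbb P}(n^{-1/2}).$$
Sample covariance matrices with population covariance $(I+D^2\pm n^{-2/5}I)\oplus I$ have the same representation, with the first block shifted by $\pm n^{-2/5}I$. Their top eigenvalues therefore sandwich those of $\widehat Y\widehat Y^\top$ with probability $1-o(1)$. Both have the stated limit, and Theorem 2 transfers it to $H$.

**(b)** For GOE plus a bounded-rank deformation with top eigenvalue $\hat d\to d>1$ and all other eigenvalues $o(1)$, [KY, Theorem 2.14] gives
$$\sqrt n(\lambda_1-\hat d-\hat d^{-1})\Rightarrow N(0,2(1-d^{-2})).$$
By Theorem 2, this holds for $H$ with $\hat d=\lambda_1(\widehat P)=x^\top\widehat Px+O_\prec(n^{-1})$.

Taylor expansion gives the following, each up to $o(n^{-1/2})$:
$$\sigma^2=1+\frac{\lambda v'(0)s_1^2}{\sqrt n},\qquad\sigma\,x^\top Px=d+\frac{g''(0)\lambda^2s_3^2}{2\sqrt n},$$
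$$x^\top Rx=\frac{\lambda v'(0)(s_1s_3-s_1^2)}{\sqrt n},\qquad x^\top Kx=\frac{k_3(0)s_1^2}{\sqrt n}.$$
Also $\|\phi(P)-d^{-1}xx^\top\|\prec n^{-1/2}$. Hence $\sigma\hat d=d+n^{-1/2}B_n+o(n^{-1/2})$. Expanding the center $\sigma\hat d+\sigma^2/(\sigma\hat d)$ of $\lambda_1(Y)$ gives the formula. ∎

## References

- [BGS] A. Bykhovskaya, V. Gorin, S. Sodin, *How weak are weak factors? Uniform inference for signal strength in signal plus noise models*, arXiv:2507.18554.
- [BV] A. Bloemendal, B. Virág, *Limits of spiked random matrices II*, Ann. Probab. 44 (2016).
- [BvH] A. Bandeira, R. van Handel, *Sharp nonasymptotic bounds on the norm of random matrices with independent entries*, Ann. Probab. 44 (2016).
- [BWZ] Z. Bao, D. Wang, Y. Zhu, *Eigenvector distribution of random matrices under critical finite-rank deformations*, arXiv:2605.30779.
- [CL] T.-K. Chan, J. O. Lee, *Linear spectral statistics for entrywise-transformed spiked Wigner matrices under shifted $L^4$ profile admissibility*, arXiv:2608.07820.
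- [EYY] L. Erdős, H.-T. Yau, J. Yin, *Rigidity of eigenvalues of generalized Wigner matrices*, Adv. Math. 229 (2012).
- [F] M. J. Feldman, *Spectral properties of elementwise-transformed spiked matrices*, arXiv:2311.02040.
- [GKKMZ] A. Guionnet, J. Ko, F. Krzakala, P. Mergny, L. Zdeborová, *Spectral phase transitions in non-linear Wigner spiked models*, arXiv:2310.14055.
- [HKR] Y. He, A. Knowles, R. Rosenthal, *Isotropic self-consistent equations for mean-field random matrices*, Probab. Theory Related Fields 171 (2018); arXiv:1611.05364.
- [KY] A. Knowles, J. Yin, *The isotropic semicircle law and deformation of Wigner matrices*, Comm. Pure Appl. Math. 66 (2013).
- [La] R. Latała, *Some estimates of norms of random matrices*, Proc. Amer. Math. Soc. 133 (2005).
- [LL] A. Lee, J. O. Lee, *Fluctuations of the largest eigenvalues of transformed spiked Wigner matrices*, arXiv:2502.04720.
- [MH] B. Moniri, H. Hassani, *Signal-plus-noise decomposition of nonlinear spiked random matrix models*, arXiv:2405.18274.
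- [PWBM] A. Perry, A. Wein, A. Bandeira, A. Moitra, *Optimality and sub-optimality of PCA I: Spiked random matrix models*, Ann. Statist. 46 (2018).
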